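\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bG{{\mathbb G}}
\def\bL{{\mathbb L}}
\def\cE{{\mathcal E}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Mixed Tate periods in Robertson--Walker spacetimes]
{Mixed Tate periods in the spectral action of Robertson--Walker spacetimes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fathizadeh and Marcolli proved that the heat coefficients of the Dirac Laplacian on a
Robertson--Walker spacetime, before integration in time, are periods of mixed Tate motives
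attached to the complement of a quadric and two hyperplanes. We give a short proof, uniform in
the order of the coefficient, with the same integrand and the same domain of integration.
A grading modulo two shows that the integrand is algebraic, and an induction with one Gysin
triangle shows that the motive is mixed Tate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many of the numbers produced by perturbative quantum field theory are periods, that is,
integrals of algebraic forms over semialgebraic sets \cite{KZ}, and the motive behind a period
restricts what the number can be \cite{BEK}. Fathizadeh and Marcolli \cite{FM} found the same
structure in the spectral action model of gravity. Consider a Euclidean Robertson--Walker metric
with scaling factor $a(t)$, and regard $\alpha=a(t)$ and $\alpha_k=a^{(k)}(t)$ as affine
parameters. Fix $n\geq 1$ and put
\begin{gather*}
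N=2n+2,\qquad J=\{1,2,5,6,\ldots,N\},\qquad \K=\Q(i),\\
Q=u_1^2+\alpha^{-2}(u_2^2+u_3^2+u_4^2)+u_5^2+\cdots+u_N^2 .
\end{gather*}
In the affine space $\A^{N+1}$ with coordinates $u_0,\ldots,u_N$, let
\[
X=\{u_0(1-u_0)\,Q\neq 0\},\qquad
\Sigma=\Big\{u_0(1-u_0)\prod_{j\in J}u_j=0\Big\}.
\]
The main result of \cite{FM} has two parts. First, the heat coefficient $a_{2n}(t)$ is an
explicit constant times the integral of an algebraic form on $X$, obtained from the parametrix of
the Dirac Laplacian, over a $\Q$-semialgebraic set bounded by hyperplanes. Second, the motive of
$X$ relative to these hyperplanes is mixed Tate over $\K$.

\smallskip

In this paper we give a short proof of both parts (Theorems~\ref{period}, \ref{pairing}
and~\ref{tate}). The difficulty in the first part is that the parametrix contains $\sqrt{u_0}$
and $\sqrt{1-u_0}$. In \cite{FM} one deforms the cosphere, integrates in angular coordinates, and
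compares binomial series to show that the irrational terms cancel. We observe instead that these
terms are odd in $u_2$, because the Dirac operator preserves a grading modulo two. For the second
part, \cite{FM} starts from the motive of a projective quadric \cite{Vishik} and passes through
a cone, a compactified $\bG_m$-bundle and a Mayer--Vietoris triangle. We stay in affine space,
where one Gysin triangle removes two variables at a time.

\smallskip

One point in the statement needs care. Besides $\Sigma$, the divisor written down in \cite{FM}
contains the translates $\{u_j=1\}$, $j\in J$, which are not needed to bound the domain. If they
are kept, the relative motive is mixed Tate over $\K$ for $n=1$, but for $n\geq 2$ this is false
and a larger field is required. Proposition~\ref{translates} determines that field exactly.

\smallskip

Section~\ref{DiracSec} contains the parity argument. In Section~\ref{HeatSec} we write the heat
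coefficient as an integral over an ellipsoid, and in Section~\ref{PeriodSec} we deduce the period
formula. Section~\ref{MotSec} deals with the motives. The only outside inputs are the local
formula for the Dirac operator, the general formula for heat coefficients, and formal properties
of motives. Each is stated where it is used.

\subsection{The spectral action and earlier work}

The spectral action $\Tr f(D/\Lambda)$ of Chamseddine and Connes \cite{CCact} has an expansion
for large $\Lambda$ whose terms are, up to factors depending only on $f$ and $\Lambda$, the heat
coefficients of $D^2$. For Robertson--Walker metrics, the rationality of these coefficients was
conjectured in \cite{CC} and proved in \cite{FGK}, and closed formulas were found in \cite{FKM}.
We use neither result. The period theorem was extended to Bianchi IX metrics in \cite{FFM2}.
This gives a second proof in the Robertson--Walker case, in other coordinates, with the same two
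mechanisms as \cite{FM}.

\smallskip

The variables $u_j$, the integrand and the domain below are those of \cite{FM}.
Proposition~\ref{sphere} is a local version of the Wodzicki residue formula of \cite{FFM1}. We
derive it from the Gaussian integrals used in \cite{Gilkey} and \cite{FGK}. Symmetry arguments
also enter the rationality proofs of \cite{FGK} and \cite{FFM1}, whereas Lemma~\ref{parity}
concerns the symbol itself, before any integration. The decomposition in Lemma~\ref{quadric} is
standard for split quadrics, and it is used in \cite{FM} and \cite{FFM2} to compute Grothendieck
classes. Here it is applied directly to the motives.

\section{The Dirac operator in Hopf coordinates}\label{DiracSec}

In the coordinates $x=(t,\eta,\phi_1,\phi_2)$, with $0<\eta<\pi/2$ and $0<\phi_1,\phi_2<2\pi$,
the Robertson--Walker metric with spatial slice $S^3$ is
\[
dt^2+a(t)^2\,(d\eta^2+\sin^2\eta\,d\phi_1^2+\cos^2\eta\,d\phi_2^2),
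\]
where $a$ is smooth and positive. Its Dirac operator is \cite[\S 2.3]{FGK}
\begin{equation}\label{Dirac}
D=\gamma_1\Big(\partial_t+\frac{3\alpha_1}{2\alpha}\Big)
+\frac{\gamma_2}{\alpha}\big(\partial_\eta+\cot 2\eta\big)
+\frac{\gamma_3}{\alpha\sin\eta}\,\partial_{\phi_1}
+\frac{\gamma_4}{\alpha\cos\eta}\,\partial_{\phi_2}.
\end{equation}
The $\gamma_j$ are constant anticommuting $4\times4$ matrices of square $-1$. A product of these
matrices has trace $\pm4$ if each $\gamma_j$ occurs an even number of times, and trace $0$
otherwise.

\subsection{The resolvent symbol}

For a cotangent vector $\xi=(\xi_1,\ldots,\xi_4)$, set
\begin{gather*}
\tau=\tan\eta,\qquad u_1=\xi_1,\qquad u_2=\xi_2,\qquad
u_3=\frac{\xi_3}{\sin\eta},\qquad u_4=\frac{\xi_4}{\cos\eta},\\
c=\gamma_1u_1+\alpha^{-1}(\gamma_2u_2+\gamma_3u_3+\gamma_4u_4),\\
q=-c^2=u_1^2+\alpha^{-2}(u_2^2+u_3^2+u_4^2).
\end{gather*}
Then $e^{-ix\cdot\xi}De^{ix\cdot\xi}=D+ic$. Hence the symbol $\sum_{j\geq0} r_j$ of the
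parametrix of $D^2-\lambda$ is the formal solution of
\[
\big(q-\lambda+i(Dc+cD)+D^2\big)\sum_{j\geq 0} r_j=1 .
\]
Here $D$ differentiates in $x$ with $\xi$ fixed, $Dc$ is a composition of operators, and $r_j$ is
homogeneous of degree $-2-j$ when $\xi$ has degree one and $\lambda$ has degree two. Write
$r_j=i^js_j$. Comparing degrees gives $s_0=r_0=(q-\lambda)^{-1}$ and, with $s_{-1}=0$,
\begin{equation}\label{recursion}
s_j=r_0\,\big(D^2s_{j-2}-(Dc+cD)\,s_{j-1}\big),\qquad j\geq1 .
\end{equation}

\begin{lem}\label{parity}
The function $\tr r_{2n}$ is a $\Q$-linear combination of monomials in
$\alpha^{\pm1},\alpha_1,\ldots,\alpha_{2n},\tau^{\pm1},u_1,\ldots,u_4,r_0$. In each monomial the
exponents of $\tau$ and $u_2$ have the same parity, and the total degree in $u_1,\ldots,u_4$ is
$2\ell-N$, where $\ell$ is the exponent of $r_0$.
\end{lem}

\begin{proof}
Consider monomials in $\alpha^{\pm1}$, $\tau^{\pm1}$, $r_0$, $u_1,\ldots,u_4$, the $\alpha_k$ and
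the $\gamma_j$. Declare $\tau$, $u_2$ and $\gamma_2$ to be odd, and the other generators to be
even. Give $u_1,\ldots,u_4$ weight $1$, give $r_0$ weight $-2$, and give the rest weight $0$. Let
$\cE_w$ be the $\Q$-span of the even monomials of weight $w$. Thus $c\in\cE_1$, $q\in\cE_2$ and
$r_0\in\cE_{-2}$.

The nonzero derivatives of the generators are
\begin{gather*}
\partial_t\alpha=\alpha_1,\qquad \partial_t\alpha_k=\alpha_{k+1},\qquad
\partial_t r_0=-r_0^2\,\partial_t q,\\
\partial_\eta\tau=1+\tau^2,\qquad \partial_\eta u_3=-\tau^{-1}u_3,\qquad
\partial_\eta u_4=\tau u_4,\qquad \partial_\eta r_0=-r_0^2\,\partial_\eta q .
\end{gather*}
So $\partial_t$ and $\partial_\eta$ preserve the weight, $\partial_t$ preserves the parity, and
$\partial_\eta$ reverses it. Since $\gamma_2$ and $\cot2\eta=\frac12(\tau^{-1}-\tau)$ are odd,
\eqref{Dirac} gives $D\cE_w\subset\cE_w$. By \eqref{recursion} and induction,
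$s_j\in\cE_{-2-j}$. Also $s_j$ involves $\alpha_k$ only for $k\leq j$, because each application
of $D$ raises the highest such index by at most one. Finally $r_{2n}=(-1)^ns_{2n}$, and taking the
trace kills every monomial that contains $\gamma_2$ an odd number of times.
\end{proof}

\section{Heat expansion and Gaussian integrals}\label{HeatSec}

The local heat coefficients $e_{2n}$ are the local Riemannian invariants that appear, on a closed
spin $4$-manifold, in the expansion
$\Tr e^{-sD^2}\sim\sum_n s^{n-2}\int e_{2n}\,d\mathrm{vol}$. In any chart they are given by
\begin{equation}\label{Gilkey}
e_{2n}\sqrt{\det g}=\frac{1}{(2\pi)^4}\int_{\R^4}\frac{-1}{2\pi i}\oint
e^{-\lambda}\,\tr r_{2n}\;d\lambda\,d\xi ,
\end{equation}
where the contour runs counterclockwise around $[0,\infty)$; see \cite[\S1.7]{Gilkey} or
\cite[\S3.1]{FGK}. In our case $e_{2n}$ depends only on $t$, since $SO(4)$ acts by isometries,
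transitively on each slice. The coefficient before time integration is the integral of $e_{2n}$
over the slice, namely $a_{2n}(t)=2\pi^2\alpha^3e_{2n}$.

\smallskip

Delete from $\tr r_{2n}$ the monomials in which some $u_j$ has an odd exponent. They contribute
nothing to \eqref{Gilkey}. Write what remains as $\sum_\ell P_\ell\,r_0^\ell$. By
Lemma~\ref{parity},
\begin{equation}\label{Pell}
P_\ell\in\Q[\alpha^{\pm1},\alpha_1,\ldots,\alpha_{2n},\tau^{\pm2},u_1^2,\ldots,u_4^2],
\end{equation}
and $P_\ell$ is homogeneous of degree $2\ell-N$ in $u_1,\ldots,u_4$. Define
\[
b=\sum_\ell \frac{P_\ell}{Q^\ell},\qquad
\sigma=\sum_{j=1}^N(-1)^{j-1}u_j\,du_1\wedge\cdots\wedge\widehat{du_j}\wedge\cdots\wedge du_N .
\]
Replacing $r_0$ by $Q^{-1}$ amounts to setting $\lambda=-(u_5^2+\cdots+u_N^2)$. Thus $b$ is the
even part of the Wodzicki residue integrand for the parametrix of
$D^2\otimes1+1\otimes\Delta_{\mathbb T^{2n-2}}$, which is the integrand of \cite{FM}. For $n=1,2$
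it is the function called $b_{-4}$, $b_{-6}$ there.

\begin{prop}\label{sphere}
For every $\eta\in(0,\pi/2)$ and every ellipsoid $S\subset\R^N$ centred at the origin, with its
outward orientation,
\[
\int_S b\,\sigma=16\,\pi^{n+1}\,a_{2n}(t).
\]
\end{prop}

\begin{proof}
We have $\sqrt{\det g}=\alpha^3\sin\eta\cos\eta$ and $d\xi=\sin\eta\cos\eta\;d^4u$, and
$\frac{-1}{2\pi i}\oint e^{-\lambda}r_0^\ell\,d\lambda=e^{-q}/(\ell-1)!$. So \eqref{Gilkey}
becomes
\begin{equation}\label{Gauss}
8\pi^2\,a_{2n}(t)=\sum_\ell\frac{1}{(\ell-1)!}\int_{\R^4}P_\ell\,e^{-q}\,d^4u .
\end{equation}
Now compute $\int_{\R^N}P_\ell\,e^{-Q}\,d^Nu$ in two ways. Integrate out $u_5,\ldots,u_N$, or
write $u=\rho v$ with $v\in S$, so that $d^Nu=\rho^{N-1}d\rho\wedge\sigma$. This gives
\[
\pi^{n-1}\int_{\R^4}P_\ell\,e^{-q}\,d^4u
=\int_SP_\ell\Big(\int_0^\infty\rho^{2\ell-1}e^{-\rho^2Q}\,d\rho\Big)\sigma
=\frac{(\ell-1)!}{2}\int_S\frac{P_\ell}{Q^\ell}\,\sigma .
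\]
Substitute this into \eqref{Gauss}.
\end{proof}

\section{The $a_{2n}$ term as a period}\label{PeriodSec}

Put $u_0=\sin^2\eta$ and $\Omega=\frac12\,b\;du_0\wedge\sigma$. Let $A\subset\R^{N+1}$ be the
$\Q$-semialgebraic set defined by
\begin{gather*}
u_1^2+u_2^2+u_0u_3^2+(1-u_0)u_4^2+u_5^2+\cdots+u_N^2=1,\\
0<u_j<1\quad\text{for } j\in\{0\}\cup J .
\end{gather*}
As in \cite{FM}, an integral over $A$ is taken first over the fibre with $u_0$ fixed, and then
over $u_0$.

\begin{thm}\label{period}
The form $\Omega$ is an algebraic differential form on $X$ with coefficients in
$\Q[\alpha^{\pm1},\alpha_1,\ldots,\alpha_{2n}]$. The boundary of $A$ lies in $\Sigma$, and
\[
a_{2n}(t)=\frac{2^{2n-3}}{\pi^{n+1}}\int_A\Omega .
\]
\end{thm}

\begin{proof}
The first assertion follows from \eqref{Pell}, since $\tau^2=u_0/(1-u_0)$. The conditions $u_j<1$
for $j\in J$ follow from the other conditions defining $A$. So the boundary of $A$ lies in
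$\Sigma$, and the fibre of $A$ over $u_0$ is the part of an ellipsoid where the $2n$ coordinates
$u_j$, $j\in J$, are positive. As $b$ is even in each of them, Proposition~\ref{sphere} shows
that the integral of $b\,\sigma$ over this fibre is $2^{4-2n}\pi^{n+1}a_{2n}(t)$. Integrating
against $\frac12\,du_0$ over $(0,1)$ gives the formula.
\end{proof}

The closure of $A$ meets the hyperplanes $u_0=0$ and $u_0=1$, which were removed from $X$. The
next statement replaces $A$ by a compact cycle, so that the word period can also be read in its
cohomological sense.

\begin{thm}\label{pairing}
Suppose that $\alpha,\alpha_1,\ldots,\alpha_{2n}$ are rational. Then $u_0^{-1}\Omega$ defines a
class in $H^N_{\mathrm{dR}}(X,X\cap\Sigma)$ over $\Q$, and its integral over the cycle
$\Gamma=\{|u_0|=\frac12\}\times S^{N-1}\subset X(\C)$ is $16\,i\,\pi^{n+2}a_{2n}(t)$. Thus, up to
a factor in $\K[(2\pi i)^{-1}]$, the number $a_{2n}(t)$ is a period of the relative motive
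$\m(X,\Sigma)$.
\end{thm}

\begin{proof}
The function $b$ is homogeneous of degree $-N$ in $u_1,\ldots,u_N$, so $u_0^{-1}\Omega$ is closed
by Euler's identity. It restricts to zero on each hyperplane $u_j=0$, $j\in J$, because $\sigma$
does. Hence it defines a relative class. The integral $\int_{S^{N-1}}b\,\sigma$ is a rational
function of $u_0$. By Proposition~\ref{sphere} it equals $16\pi^{n+1}a_{2n}(t)$ on $(0,1)$, hence
everywhere. It remains to multiply by $\frac12\oint du_0/u_0=\pi i$.
\end{proof}

\begin{rem}
An absolutely convergent integral over $A$ is obtained by replacing $b$ with $b|_{u_0=1/2}$. The
value is unchanged, since the ellipsoid in Proposition~\ref{sphere} may be chosen independently
of $\eta$. The computation in its proof, applied to $|P_\ell|$, bounds $\int_S|b|\,\sigma$
independently of $S$.
\end{rem}

\section{The motives}\label{MotSec}

Let $\alpha\in\Q^\times$, and let $F$ be a number field containing $i$. We work in Voevodsky's
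triangulated category of geometric motives over $F$ \cite{Voe}. An object is mixed Tate if it
lies in the triangulated subcategory generated by the $\Z(k)$. We use the identities
$\m(\A^1)=\Z$ and $\m(Y\times Y')=\m(Y)\otimes\m(Y')$, and the Gysin triangle
\begin{equation}\label{Gysin}
\m(Y\smallsetminus Z)\to\m(Y)\to\m(Z)(1)[2]\to\m(Y\smallsetminus Z)[1]
\end{equation}
of a smooth divisor $Z$ in a smooth variety $Y$ \cite[Proposition~3.5.4]{Voe}. In particular, a
line with finitely many rational points removed is mixed Tate. This applies to $\bG_m$ and to
$T=\A^1\smallsetminus\{0,1\}$.

\subsection{Complements of affine quadrics}

For $\kappa\in F$ and $d\geq0$, let
\[
U_d(\kappa)=\{w_1^2+\cdots+w_d^2+\kappa\neq0\}\subset\A^d .
\]

\begin{lem}\label{quadric}
If $d$ is even, or if $\kappa$ is a square in $F$ (possibly zero), then $\m(U_d(\kappa))$ is
mixed Tate.
\end{lem}

\begin{proof}
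The variety $U_0(\kappa)$ is a point or is empty. If $\kappa$ is a square, $U_1(\kappa)$ is a line
with at most two rational points removed. For $d\geq2$, put $y=w_1+iw_2$ and $z=w_1-iw_2$. Then
$U_d(\kappa)$ is defined by $yz+h\neq0$, where $h=w_3^2+\cdots+w_d^2+\kappa$. Its divisor $y=0$ is
$\A^1\times U_{d-2}(\kappa)$. The complement of this divisor is $\bG_m^2\times\A^{d-2}$, with
coordinates $y$, $yz+h$, $w_3,\ldots,w_d$. So \eqref{Gysin} reads
\begin{equation}\label{step}
\m(\bG_m^2)\to\m(U_d(\kappa))\to\m(U_{d-2}(\kappa))(1)[2]\to\m(\bG_m^2)[1],
\end{equation}
and the lemma follows by induction.
\end{proof}

\subsection{The relative motive}

Let $Y_1,Y_2,\ldots$ be the components of the normal crossings divisor $X\cap\Sigma$. The relative
motive $\m(X,\Sigma)$ is, as usual, the object defined by the bounded complex of smooth varieties
\[
\cdots\to\bigoplus_{j<k}\,[Y_j\cap Y_k]\to\bigoplus_j\,[Y_j]\to[X].
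\]
It is an iterated cone of the motives of the varieties in this complex, which we call the faces.

\begin{thm}\label{tate}
Over $\K=\Q(i)$, the motives $\m(X)$ and $\m(X,\Sigma)$ are mixed Tate.
\end{thm}

\begin{proof}
The hyperplanes $u_0=0$ and $u_0=1$ do not meet $X$. So each face, including $X$ itself, is
obtained from $X$ by setting some of the $u_j$, $j\in J$, equal to zero. After rescaling
$u_2,u_3,u_4$ by $\alpha$, it has the form $T\times U_d(0)$, which is mixed Tate by
Lemma~\ref{quadric}.
\end{proof}

This completes the proof of the main theorem.

\begin{rem}
The two other arithmetic properties of the coefficients come out along the way. With
$\bL=[\A^1]$, the decomposition in Lemma~\ref{quadric} gives
$[U_d(0)]=(\bL-1)^2\bL^{d-2}+\bL\,[U_{d-2}(0)]$ in the Grothendieck ring of varieties over $\K$.
Hence $[X]=(\bL-2)(\bL-1)(\bL^{2n+1}-\bL^n)$, as in \cite[Theorem~7.6]{FM}. Also, evaluating the
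Gaussian moments in \eqref{Gauss} at $\tau=1$ shows that
$a_{2n}\in\Q[\alpha^{\pm1},\alpha_1,\ldots,\alpha_{2n}]$, as proved in \cite{FGK}.
\end{rem}

\subsection{Translated hyperplanes}

The divisor in \cite[Theorems~4.2 and~5.2]{FM} is
$\Sigma^+=\Sigma\cup\bigcup_{j\in J}\{u_j=1\}$, and \cite[Propositions~7.5 and~7.7]{FM} assert
that the relative motive is mixed Tate over $\K$ for $n\geq2$. The argument given there uses that
$X$ and the arrangement $\Sigma^+\subset\A^{N+1}$ are both mixed Tate. This is true, by
Theorem~\ref{tate} and because the faces of the arrangement are affine spaces. The relative
motive, however, involves $X\cap\Sigma^+$, and the correct statement is as follows.

\begin{prop}\label{translates}
The motive $\m(X,\Sigma^+)$ is mixed Tate over a number field $F\supset\K$ if and only if $F$
contains $\sqrt{k+1}$ and $\sqrt{k+\alpha^{-2}}$ for all integers $0\leq k\leq 2n-2$. For
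$F=\K$ this holds exactly when $n=1$.
\end{prop}

\begin{proof}
A face is now obtained by setting some of the $2n$ coordinates $u_j$, $j\in J$, equal to $0$ or
$1$. It has the form $T\times U_d(\kappa)$ and codimension $N-d$. The nonzero values of $\kappa$
that occur with $d$ odd are exactly the numbers $k+1$ and $k+\alpha^{-2}$ in the statement. So
the condition is sufficient, by Lemma~\ref{quadric}.

For the converse, apply the \'etale realization \cite{Huber}, a triangulated tensor functor, and
take Euler characteristics in the Grothendieck ring of $\Q_p$-representations of
$\mathrm{Gal}(\bar F/F)$. Let $\theta$ be the class of $\Z(1)[2]$, a character of infinite order.
Mixed Tate motives have classes in $\Z[\theta^{\pm1}]$. If $\kappa$ is not a square, let
$\varepsilon_\kappa$ be the quadratic character of $F(\sqrt\kappa)/F$. By \eqref{Gysin}, $T$ has
class $1-2\theta$, and $U_1(\kappa)$ has class $1-\theta-\theta\varepsilon_\kappa$. By
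\eqref{step}, for odd $d$ the class of $U_d(\kappa)$ is $-\theta^{(d+1)/2}\varepsilon_\kappa$
modulo $\Z[\theta^{\pm1}]$. The faces with $d$ odd have odd codimension, so they all enter with
the same sign. Modulo $\Z[\theta^{\pm1}]$, the class of $\m(X,\Sigma^+)$ is therefore
\[
(1-2\theta)\sum\theta^{(d+1)/2}\,\varepsilon_\kappa ,
\]
summed over the faces with $d$ odd and $\kappa$ not a square. The characters
$\theta^k\varepsilon$ with $\varepsilon^2=1$ are distinct for distinct pairs $(k,\varepsilon)$.
So, if the sum is not empty, its terms of lowest degree in $\theta$ cannot cancel, and the motive
is not mixed Tate.

Finally, for $n=1$ the condition involves only the squares $1$ and $\alpha^{-2}$, while for
$n\geq2$ it involves $\sqrt2\notin\K$.
\end{proof}

\end{document}
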